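\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Mixed Virtual Element Methods for layered elliptic problems:\\ optimal order independently of the coefficient profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We construct mixed Virtual Element Methods of every order for second order elliptic problems whose coefficients are smooth along a family of layers and only measurable across them. The basis functions are explicit, and the polytopal mesh need not resolve the layers. We prove optimal error estimates with constants independent of the number, the thickness and the contrast of the layers. For drift-diffusion with a Morse potential they give relative errors that are uniform in the diffusion parameter. On a periodic slab the method attains the Kolmogorov width, up to a constant independent of the profile.

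\section{Introduction}

The purpose of this paper is to remove the dependence on the coefficients from the error analysis of mixed Virtual Element Methods (VEM), for a large class of rough coefficients of unbounded contrast.

Virtual Elements were introduced in \cite{volley}, and their mixed version in \cite{BFM}. Beir\~ao da Veiga, Brezzi, Marini and Russo \cite{BBMR} extended the latter to general diffusion, convection and reaction. They proved order $k+1$ for the flux and superconvergence of order $k+2$ for the scalar variable. Their coefficients are smooth, and their constants depend on the contrast and on the derivatives of the coefficients. Among the motivations for polytopal methods, however, they list inclusions and rapidly varying coefficients.

In many such applications the rapid variation has locally one direction. This is the case for sedimentary layers, laminates, coated inclusions, thin fractures and barriers, diffuse interfaces, and the Boltzmann factor $e^{-V/\eps}$ of drift-diffusion models. Polynomial spaces cannot work here. On unresolved fine layers the polynomial mixed method sees the harmonic mean of the coefficient in every direction, while the effective conductivity along the layers is the arithmetic mean. Falk and Osborn \cite{FO} documented this kind of failure. In one dimension the situation is much better \cite{BO,MB}.

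We consider coefficients that in local coordinates $(t,y)$ have the form $\Phi(t)K(t,y)$. The tensor $K$ is uniformly elliptic, smooth in $y$ and measurable in $t$. The {\it profile} $\Phi$ is an arbitrary positive function. For pure diffusion our main result, Theorem \ref{main}, reads
\[
\text{energy error of the flux}\ \le\ C\,h^{k+1}\,\big(\text{energy norm of the flux}+\text{norm of the load}\big),
\]
where $k\ge0$ and the dimension are arbitrary and {\it $C$ does not depend on $\Phi$}. Convection and reaction are included under a well-posedness assumption like that of \cite{BBMR}. Each element couples only its own faces, and the number of unknowns per face and per element depends only on $k$ and on the dimension. If $\Phi$ is monotone, or has bounded contrast, the mesh need not follow the layers. Other profiles require cuts along some of the layers. We show on a periodic slab that the resulting number of unknowns is, up to a constant, necessary for any linear approximation space.

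The closest earlier result is due to Babu\v ska, Caloz and Osborn \cite{BCO}. They obtained first order with explicit shape functions for unidirectional coefficients of bounded contrast in two dimensions. For general rough coefficients, Maier \cite{Maier} obtains any order, with constants that depend on the contrast. Chung, Efendiev and Leung \cite{CEM} obtain first order independently of the contrast. Both methods solve fine scale problems on patches that grow logarithmically; see also the lower bound in \cite{Ye}. For a single smooth interface there are unfitted methods of any order that are robust in the contrast \cite{BE}, and a lowest order mixed VEM with contrast dependent constants \cite{ZCW}. Mixed exponential fitting goes back to Brezzi, Marini and Pietra \cite{BMP}, and high order hybrid versions are studied in \cite{Lei,LM}. We know of no earlier estimate of arbitrary order that is uniform in the profile.

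The proof has three ingredients. The first is a Bramble--Hilbert lemma in which polynomials are replaced by iterated one-dimensional integrals. The integrals are those of the propagator expansions for layered media \cite{GB}, and generating a basis from Cauchy data is also the idea of quasi-Trefftz methods \cite{QT}. Uniformity in $\Phi$ comes from integrating the potential from one side of the element and the flux from the other side. The second ingredient is an explicit weight on the faces, for which the trace inequalities for potential and flux hold at the same time for every profile. It extends the harmonic weights of \cite{ESZ}. The third is a stabilization whose analysis needs no inverse or Poincar\'e inequality on the elements, where such inequalities are not uniform in $\Phi$. Non-polynomial spaces have been used in VEM before, for instance in \cite{DMY}. We also use the tangential regularity of laminates \cite{CKV}, Hardy's inequality \cite{Muck}, and the duality argument of Douglas and Roberts \cite{DR}.

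The results have the following limits. Coefficients that are rough in several directions at once are not covered. The estimates in terms of the data require that the layers do not cross the boundary. A drift can be arbitrarily large only if it is absorbed in the weight, as gradient drifts are. All integrals are assumed exact, and we do not study quadrature or conditioning or report computations.

Our notation is as follows. The unweighted $L^2$ products on a domain and on a surface are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. For a positive scalar or matrix weight $\rho$ we set $\|v\|_{\rho,\mathcal O}^2=\int_{\mathcal O}\rho v\cdot v$, and we omit $\mathcal O$ when it is the whole domain. We write $\|g\|_{H^j_\rho}^2=\sum_{|\alpha|\le j}\|\partial^\alpha g\|_\rho^2$. Polynomials of degree at most $j$ are denoted by $\Pp_j$, with $\Pp_{-1}=\{0\}$. The symbol $\lesssim$ hides a constant with the dependence stated in Theorem \ref{main}.

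The paper is organized in this way. Section \ref{sec:pb} states the problem, and Section \ref{sec:vem} defines the method. The error estimates are proved in Section \ref{sec:err}. Section \ref{sec:super} treats the superconvergence of the conductance and the application to drift-diffusion. Section \ref{sec:opt} proves optimality.

\section{The problem and the adjoint problem}\label{sec:pb}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded domain with boundary $\Gamma$, and fix an integer $k\ge0$. We look for $p\in H^1(\Omega)$ and $u\in H(\div;\Omega)$ such that
\begin{equation}\label{pb}
u=\omega(-K\nabla p+\bb\,p),\qquad \div u+\omega\gamma p=\omega g\quad\text{in }\Omega,\qquad p=p_D\quad\text{on }\Gamma .
\end{equation}
Here $K$ is symmetric, bounded and uniformly positive definite, $\bb$ and $\gamma$ are bounded, and $p_D$ is constant on each component of $\Gamma$. The weight $\omega$ is measurable and lies between two positive constants, {\it which will enter no estimate}. We set
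\[
\kappa:=\omega K,\qquad \nu:=\kappa^{-1},\qquad \beta:=K^{-1}\bb .
\]

A {\it chart} is a bi-Lipschitz map $\chi$ of class $W^{k+2,\infty}$ from a box $D=(t',t'')\times Y_D\subset\RR\times\RR^{d-1}$ onto a subset of $\Omega$. Points of $D$ are written $(t,y)$, and the sets $\{t=\text{const}\}$ are the layers. Let $\partial_0D$ be the union of those ends $\{t=t'\}$, $\{t=t''\}$ that $\chi$ maps into $\Gamma$. Each chart comes with a {\it core}, which is a box $D'\subset D$ at positive distance from $\partial D\setminus\partial_0D$.

\medskip\noindent{\bf Assumption S.} There are finitely many charts whose cores have images covering $\Omega$. In each of them
\[
\omega\circ\chi=\Phi(t)\,\mu(t,y),\qquad \mu,\ 1/\mu\in W^{k+1,\infty}(D),
\]
and $K\circ\chi$, $\bb\circ\chi$, $\gamma\circ\chi$ have bounded $y$-derivatives up to the order $k+1$.

\medskip
No regularity in $t$ is required of $\Phi$, $K$, $\bb$ or $\gamma$. Smooth coefficients on a smooth domain satisfy the assumption with $\Phi=1$. So do unidirectional composites of bounded contrast whose layers are parallel to $\Gamma$ where they reach it. Disjoint smooth inclusions of any contrast are covered, and each of their boundaries may carry an arbitrary stack of parallel layers. We also allow the periodic slab $\Omega=(0,1)\times\mathbb T^{d-1}$, with the identity as chart.

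For the general operator we need a counterpart of the well-posedness assumption of \cite{BBMR}.

\medskip\noindent{\bf Assumption WP.} For every $\eta\in L^2(\Omega)$ the adjoint problem
\begin{equation}\label{adj}
-\div(\kappa\nabla z)-\omega\,\bb\cdot\nabla z+\omega\gamma z=\omega\eta,\qquad z\in H^1_0(\Omega),
\end{equation}
has a unique solution, and $\|z\|_\omega+\|\nabla z\|_\kappa\le C_{WP}\|\eta\|_\omega$.

\medskip
By the Fredholm alternative, \eqref{pb} is then uniquely solvable. If for instance $\gamma\ge\gamma_0+\frac12\beta\cdot\bb$ with $\gamma_0>0$, the assumption holds with $C_{WP}$ independent of $\omega$.

\subsection{The mixed formulation in layer coordinates}

In a chart we transform scalars by composition and fluxes by the Piola map. Problem \eqref{pb} keeps its form, with $\omega$ replaced by $\Phi(t)$ and with $K,\bb,\gamma,g$ replaced by
\[
\mu J\,D\chi^{-1}K\,D\chi^{-T},\qquad \mu J\,D\chi^{-1}\bb,\qquad \mu J\gamma,\qquad \mu Jg,\qquad\text{where } J=|\det D\chi| .
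\]
The weighted norms change by factors independent of $\Phi$. We use the same letters for the transformed quantities. The index $1$ refers to $t$, and the index $y$ to the other directions.

Consider the vector
\[
X=(X^p,X^y,X^r):=(p,\ \nabla_yp,\ u_1/\Phi),
\]
and the multiplication operators
\[
\cA X:=\frac{\bb_1X^p-K_{1y}\cdot X^y-X^r}{K_{11}},\qquad
\cB X:=\bb_yX^p-K_{y1}\,\cA X-K_{yy}X^y .
\]
Their coefficients do not contain $\Phi$ and have bounded $y$-derivatives up to the order $k+1$. The equations become
\begin{equation}\label{system}
\partial_tp=\cA X,\qquad u_y=\Phi\,\cB X,\qquad \partial_tu_1=\Phi\,(g-\gamma p-\div_y\cB X).
\end{equation}

\section{VEM approximation}\label{sec:vem}

\subsection{The Virtual Element spaces}

For an interval $I=(t_-,t_+)$ let
\[
R(t):=\int_{t_-}^t\Phi^{-1},\qquad M(t):=\int_t^{t_+}\Phi .
\]
Fix $\theta\ge1$. We call $I$ {\it admissible at scale $h$} if, possibly after reversing the direction of $t$,
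\begin{equation}\label{adm}
R(t)M(t)\le\theta h^2\quad\text{for all }t\in I,\qquad R(t_+)M(t_-)\ge h^2/\theta .
\end{equation}
We always use the direction for which \eqref{adm} holds.

Let $\mathcal T_h$ be a partition of $\Omega$ into Lipschitz domains $E$, typically polytopes with a curved face on $\Gamma$. A {\it face} $F$ is the whole common boundary of two elements, or of an element and a component of $\Gamma$, when it has positive measure. Each face has a fixed unit normal $n_F$.

\medskip\noindent{\bf Assumption M.} There is an integer $m$, and for each $E$ there are a chart $\chi$, a number $h_E\le1$ and a box $B_E=I_E\times Y_E$ in the core of $\chi$, such that:
\begin{itemize}
\item $E\subset\chi(B_E)$, the cube $Y_E$ has side $h_E$, and $I_E$ is admissible at scale $h_E$;
\item each point of $\Omega$ belongs to at most $m$ of the sets $\chi(B_E)$;
\item almost every line parallel to a coordinate axis meets $\chi^{-1}(\partial E)$ in at most $m$ points.
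\end{itemize}
We set $h:=\max_Eh_E$.

\begin{remark}\label{rem:mesh}
Suppose that $\Phi(s')\le\theta\,\Phi(s)$ whenever $s<s'$, or whenever $s>s'$. Then every interval of length $h$ is admissible at scale $h$: the first inequality in \eqref{adm} is immediate, and the second is Cauchy--Schwarz. So monotone profiles of any contrast, and arbitrary profiles of bounded contrast, put no constraint on the position of the elements. General profiles are treated in Section \ref{sec:opt}. The last condition in Assumption M holds for convex elements and flat layers. It also holds for polytopes with a bounded number of faces and charts that are analytic on the closed box, by uniform finiteness in subanalytic families \cite{BM}. Thin elements and small faces are allowed.
\end{remark}

We now fix $E$ and work on $B_E$. Define
\[
Tw(t):=\int_{t_-}^tw,\qquad T^*w(t):=\frac1{\Phi(t)}\int_t^{t_+}\Phi\,w .
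\]
For each $t$, let $P$ be the $L^2(Y_E)$ projection onto $\Pp_{k+1}(Y_E)$. Set
\begin{equation}\label{defS}
\cS X:=P\big(T\cA X,\ \ T\nabla_y\cA X,\ \ T^*(\gamma X^p+\div_y\cB X)\big).
\end{equation}
The {\it load space} is $G_E:=\Pp_{k-1}(I_E)\otimes\Pp_{k+1}(Y_E)$. Given parameters
\[
\pi,\varphi\in\Pp_{k+1}(Y_E),\qquad \pi'\in\Pp_{k+1}(Y_E)^{d-1},\qquad g_E\in G_E,
\]
we form
\begin{equation}\label{defXE}
W_0:=\big(\pi,\ \pi',\ \varphi/\Phi-T^*g_E\big),\qquad X_E:=\sum_{l=0}^k\cS^lW_0 ,
\end{equation}
and then a potential $s$ and a flux $\sigma$:
\begin{equation}\label{defs}
\begin{aligned}
s&:=\pi+TP\cA X_E,\qquad \sigma_y:=\Phi\,P\cB X_E,\\
\sigma_1&:=\varphi-\Phi\,T^*\big(g_E-P(\gamma X_E^p)-\div_yP\cB X_E\big).
\end{aligned}
\end{equation}
These functions are polynomials in $y$, and their coefficients are obtained by one-dimensional integrations in $t$. No differential problem is solved.

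We carry out this construction twice: once for the given coefficients, and once with $\bb=0$, $\gamma=0$. The second copy serves the duality argument. Let $S_E$ and $\Sigma_E$ be the spans of all the potentials and of all the fluxes so obtained, transported to $E$. Then $S_E\subset H^1(E)$ contains the constants. We set
\[
Q_E:=S_E+\gamma S_E+G_E,\qquad Z_E:=\kappa\nabla S_E+\omega\,\bb\,S_E ,
\]
where the coefficients are now the physical ones. All these spaces have dimension at most $C_d(k+1)^d$.

On the boundary of $E$, with outer normal $n$ in the chart, we introduce the weight
\begin{equation}\label{tau}
\tau_E:=|n_1|\,\zeta(t)+\sum_{i\ge2}|n_i|\,\frac{\Phi(t)}{h_E},\qquad
\frac1{\zeta(t)}:=R(t)+\frac{h_E^2}{M(t_-)} .
\end{equation}
By the area formula, $|n_i|\Phi(t)$ is well defined almost everywhere on $\partial E$ for $i\ge2$. We transport $\tau_E$ to $\Omega$ so that the measure $\tau_E\,{\rm d}s$ is preserved. Then $\|e\|_{\tau_E,\partial E}$ and $\|w\cdot n\|_{1/\tau_E,\partial E}$ have the same values in the chart and in $\Omega$. For constant $\Phi$ and $|I_E|=h_E$, the weight is comparable to $\Phi/h_E$.

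For a face $F$, with sums over the one or two adjacent elements, we define
\begin{equation}\label{face}
\frac1{\tau_F}:=\sum_E\frac1{\tau_E},\qquad
\Lambda_F:=\sum_E\Big(\tau_F\,S_E+\frac{\tau_F}{\tau_E}\,\Sigma_E\cdot n_F\Big)\Big|_F .
\end{equation}
Lemma \ref{lem:trace} will show that $\Lambda_F\subset L^2(F)$.

We describe a virtual flux by the three quantities that the method uses: its projection, its divergence and its normal trace. Thus $V_h$ is the space of triples $v=(v^0,Dv,v^\partial)$ with
\[
v^0|_E\in Z_E,\qquad Dv|_E\in\omega Q_E,\qquad v^\partial|_F\in\Lambda_F ,
\]
that satisfy Green's formula on $S_E$:
\begin{equation}\label{green}
(v^0,\nabla s)_E+(Dv,s)_E=\langle v^\partial,s\rangle_{\partial E}\qquad\forall s\in S_E,\ \forall E .
\end{equation}
On $\partial E$ we always take $v^\partial$ with the sign $n\cdot n_F$. Finally, $Q_h:=\prod_EQ_E$.

\begin{remark}
If $\bb=0$, a triple corresponds on $E$ to exactly one field $\kappa\nabla\psi$ with divergence $Dv$ and normal trace $v^\partial$, and $v^0$ is the weighted projection of this field. Then $V_h$ is a subspace of $H(\div;\Omega)$, as in \cite{BFM,BBMR}. The analysis does not use this fact.
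\end{remark}

\subsection{Interpolants, projections and approximation errors}

For a scalar $q$, let $q_I\in Q_h$ be its projection in the norm $\|\cdot\|_\omega$. Let $\Pi$ be the elementwise projection onto $Z_E$ in the norm $\|\cdot\|_\nu$. Suppose that $w\in H(\div;\Omega)$ has normal traces in $L^2(\partial E)$ for all $E$. The two traces on an interior face are then opposite. We define $w_I$ by
\[
w_I^0:=\Pi w,\qquad Dw_I:=\omega\,(\omega^{-1}\div w)_I ,
\]
and by letting $w_I^\partial|_F$ be the projection of $w\cdot n_F$ onto $\Lambda_F$ in the norm $\|\cdot\|_{1/\tau_F,F}$. Since $\kappa\nabla S_E\subset Z_E$, $S_E\subset Q_E$ and $\tau_FS_E\subset\Lambda_F$, each term of \eqref{green} has the same value for $w_I$ as for $w$. Hence $w_I\in V_h$.

For $e\in H^1(E)$ and for triples $v$ we use the norms
\[
\begin{aligned}
|e|_E^2&:=\|\nabla e\|_{\kappa,E}^2+h_E^{-2}\|e\|_{\omega,E}^2+\|e\|_{\tau_E,\partial E}^2,\\
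[v]_E^2&:=\|v^0\|_{\nu,E}^2+h_E^2\|Dv\|_{1/\omega,E}^2+\|v^\partial\|_{1/\tau_E,\partial E}^2 .
\end{aligned}
\]
A vector field $w$ is identified here with the triple $(w,\div w,w\cdot n)$. The approximation error of a pair $(z,w)$ is defined by
\begin{equation}\label{defE}
\cE(z,w)^2:=\sum_E\Big(\min_{s\in S_E}|z-s|_E^2+\min_{\sigma\in\Sigma_E}[w-\sigma]_E^2
+\|w-\Pi w\|_{\nu,E}^2+h_E^2\|\div w-Dw_I\|_{1/\omega,E}^2\Big).
\end{equation}
In particular $\|z-z_I\|_\omega\le h\,\cE(z,w)$.

\subsection{The discrete bilinear forms}

The stabilization is the symmetric bilinear form associated with
\begin{equation}\label{stab}
s_h(v,v):=\sum_E\ \min_{\sigma\in\Sigma_E}[v-\sigma]_E^2 .
\end{equation}
It is computed by a least squares problem of fixed size on each element. We set
\[
a_h(v,w):=(\nu v^0,w^0)+s_h(v,w),\qquad \|v\|_h^2:=a_h(v,v).
\]
This is a norm on $V_h$. Indeed, if $\|v\|_h=0$, then $v^0=0$ and $v$ is on each $E$ the triple of some $\sigma\in\Sigma_E$; hence $\sigma=0$ on $E$ and $v=0$.

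The discrete problem is to find $(u_h,p_h)\in V_h\times Q_h$ such that
\begin{equation}\label{vem}
\left\{\begin{aligned}
a_h(u_h,v)-(p_h,Dv)-(\beta p_h,v^0)&=-\langle p_D,v^\partial\rangle_\Gamma&&\forall v\in V_h,\\
(Du_h,q)+(\omega\gamma p_h,q)&=(\omega g,q)&&\forall q\in Q_h .
\end{aligned}\right.
\end{equation}
Taking $q=1$ on one element shows that the method is locally conservative.

\section{Error Estimates}\label{sec:err}

The rest of this section is devoted to the following result.

\begin{theorem}\label{main}
Let Assumptions S and M hold, let $g\in H^k(\Omega)$, and set
\[
\cN:=\|u\|_\nu+\|p\|_\omega+\|g\|_{H^k_\omega}.
\]
\begin{itemize}
\item[(i)] If $\bb=0$ and $\gamma\ge0$, then \eqref{vem} has a unique solution for every $h$, and
\begin{equation}\label{est-u}
\|u-u_h^0\|_\nu\le C\,h^{k+1}\,\cN .
\end{equation}
If also $\gamma=0$, the term $\|p\|_\omega$ can be omitted from $\cN$.
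\item[(ii)] Under Assumption WP there is $h_0>0$ such that for $h\le h_0$ problem \eqref{vem} has a unique solution, \eqref{est-u} holds, and
\begin{equation}\label{est-p}
\|p-p_h\|_\omega\le C\,h^{k+2}\,\cN .
\end{equation}
\end{itemize}
The constants $C$ and $h_0$ depend only on $d,k,\theta,m$, on the charts and their cores, on the ellipticity of $K$, on the bounds for $\mu,1/\mu,K,\bb,\gamma$ in Assumption S, and in case (ii) on $C_{WP}$. They do not otherwise depend on the profiles $\Phi$.
\end{theorem}

\subsection{Preliminary estimates}

In this subsection we work in a chart. On a box we write $\|\cdot\|$ for $\|\cdot\|_\Phi$, and we use the {\it tangential} norms
\[
|w|_j:=\sum_{|\alpha|=j}\|\partial_y^\alpha w\|,\qquad \|w\|_j:=\sum_{i\le j}|w|_i .
\]

\begin{lemma}\label{lem:reg}
Let $(p,u)$ solve \eqref{pb}, and let $0\le j\le k$. In each chart,
\[
\|X\|_{j+1,D'}\lesssim\|\nabla p\|_D+\|p\|_D+\|g\|_{j,D}.
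\]
If $\bb=0$ and $\gamma=0$, the same holds without $X^p$ on the left and $\|p\|_D$ on the right.
\end{lemma}

\begin{proof}
We bound $\partial_y^\alpha\nabla p$ by induction on $l=|\alpha|$, for $1\le l\le j+1$, on boxes shrinking from $D$ to $D'$. The function $v=\partial_y^\alpha p$ vanishes on $\partial_0D$, because $p$ is constant on each end in $\partial_0D$. We differentiate the equation, and we leave one $y$-derivative of $\Phi(g-\gamma p)$ inside the divergence. Since $\Phi$ does not depend on $y$, this gives
\[
-\div(\Phi K\nabla v)=\div(\Phi H).
\]
Here $H$ is a combination, with bounded coefficients, of $p$ and of $\partial_y^{\alpha'}\nabla p$ and $\partial_y^{\alpha'}g$ with $|\alpha'|<l$. The function $p$ itself occurs only through $\bb$ and $\gamma$.

Let $\xi$ be a cutoff that vanishes near $\partial D\setminus\partial_0D$. Testing with $\xi^2v$ gives $\|\xi\nabla v\|\lesssim\|H\|+\|v\|$, with the norms on the right taken over the support of $\xi$. Both terms are controlled by the previous steps. The computation is justified by replacing the last derivative with a difference quotient. Finally, $X$ is a combination of $p$ and $\nabla p$ with tangentially smooth coefficients.
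\end{proof}

We now fix an element, and in the next two lemmas we write $h$, $I$, $B$ for $h_E$, $I_E$, $B_E$. Hardy's inequality with weights \cite{Muck} states that
\[
\int_IU\,|Tw|^2\le4\,\sup_{t\in I}\Big(\int_t^{t_+}U\Big)\Big(\int_{t_-}^tU_1^{-1}\Big)\int_IU_1|w|^2
\]
for positive weights $U,U_1$. We take $U=U_1=\Phi$. Since $T^*$ is the adjoint of $T$ for the weight $\Phi$, condition \eqref{adm} gives
\begin{equation}\label{hardy}
\|Tw\|\le2\sqrt\theta\,h\,\|w\|,\qquad \|T^*w\|\le2\sqrt\theta\,h\,\|w\| .
\end{equation}

\begin{lemma}\label{lem:trace}
Let $e\in H^1(B)$, and let $w\in L^2(B)^d$ satisfy $\partial_iw_i\in L^2(B)$ for each $i$. Then $w\cdot n\in L^2(\partial E)$, and
\[
\|e\|_{\tau_E,\partial E}^2\lesssim\|\nabla e\|^2+h^{-2}\|e\|^2,\qquad
\|w\cdot n\|_{1/\tau_E,\partial E}^2\lesssim\|w\|_{1/\Phi}^2+h^2\sum_i\|\partial_iw_i\|_{1/\Phi}^2 ,
\]
where the norms on the right are taken over $B$.
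\end{lemma}

\begin{proof}
By density we may assume that $e$ and $w$ are smooth. We first consider one line in the direction $t$, with norms taken over $I$.

From $e=e(t_-)+Te'$ and \eqref{hardy} we get $M(t_-)|e(t_-)|^2\lesssim\|e\|^2+h^2\|e'\|^2$. Moreover $|Te'(t)|^2\le R(t)\|e'\|^2$. Hence
\begin{equation}\label{tr1}
\zeta(t)\,|e(t)|^2\lesssim\|e'\|^2+h^{-2}\|e\|^2 .
\end{equation}
Similarly, $w_1=w_1(t_+)-\Phi T^*(w_1'/\Phi)$. Put $N^2:=\|w_1\|_{1/\Phi}^2+h^2\|w_1'\|_{1/\Phi}^2$. By \eqref{hardy} we have $R(t_+)|w_1(t_+)|^2\lesssim N^2$, while $|\int_t^{t_+}w_1'|^2\le M(t)h^{-2}N^2$. Now \eqref{adm} gives
\[
\frac1{\zeta(t)}\Big(\frac1{R(t_+)}+\frac{M(t)}{h^2}\Big)
=\frac{R(t)}{R(t_+)}+\frac{R(t)M(t)}{h^2}+\frac{h^2}{M(t_-)R(t_+)}+\frac{M(t)}{M(t_-)}\le2+2\theta ,
\]
and therefore
\begin{equation}\label{tr2}
|w_1(t)|^2/\zeta(t)\lesssim N^2 .
\end{equation}

On a line in a direction $i\ge2$ the weight $\Phi$ is constant. So \eqref{tr1} and \eqref{tr2} hold there for $e$ and $w_i$, with $\Phi/h$ in place of $\zeta$.

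Set $\zeta_1=\zeta$ and $\zeta_i=\Phi/h$ for $i\ge2$. Then $\tau_E=\sum_i|n_i|\zeta_i$, and by Cauchy--Schwarz
\[
(w\cdot n)^2/\tau_E\le\sum_i|n_i|\,w_i^2/\zeta_i .
\]
By the area formula, $\int_{\partial E}|n_i|\phi$ is the integral, over the lines in direction $i$, of the sum of the values of $\phi$ at the points where the line meets $\partial E$. There are at most $m$ such points, and the lemma follows.
\end{proof}

The lemma applies to the fluxes \eqref{defs}. By Lemma \ref{lem:reg} and \eqref{system}, it also applies to the flux of any solution with $g\in L^2(\Omega)$. The next result replaces the Bramble--Hilbert lemma.

\begin{lemma}\label{lem:BH}
Let $0\le j\le k$, let $(p,u)$ satisfy \eqref{system} in $B$, and let $g_E\in G_E$. Set
\[
\delta:=h^{j+1}\|X\|_{j+1}+h\,\|g-g_E\| .
\]
There are $\pi,\pi',\varphi$ for which the functions \eqref{defs} satisfy
\[
\|\nabla(p-s)\|+h^{-1}\|p-s\|+\|u-\sigma\|_{1/\Phi}+h\sum_i\|\partial_i(u_i-\sigma_i)\|_{1/\Phi}\lesssim\delta .
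\]
If $\bb=0$ and $\gamma=0$, the component $X^p$ can be omitted from $\delta$.
\end{lemma}

\begin{proof}
We apply the usual polynomial estimates on $Y_E$ for each $t$, and integrate against $\Phi$. This gives
\begin{equation}\label{Pest}
|w-Pw|_i\lesssim h^{l-i}|w|_l\quad(0\le i\le l\le k+2),\qquad |Pw|_1\lesssim h^{-1}\|w\| .
\end{equation}
The operators $T$ and $T^*$ commute with $P$ and with $\partial_y$. Hence \eqref{defS}, \eqref{hardy} and \eqref{Pest} give
\begin{equation}\label{Sest}
\|\cS W\|_i\lesssim h\,\|W\|_{i+1}\quad(0\le i\le k),\qquad\quad \|\cS W\|\lesssim\|W\|\quad\text{if }W=PW .
\end{equation}

Choose $\pi=Pp(t_-)$, $\pi'=(P\nabla_yp)(t_-)$ and $\varphi=Pu_1(t_+)$. We integrate the first equation of \eqref{system} and its $y$-gradient from $t_-$, and the third equation from $t_+$. For $W:=PX$ we find
\[
W=W_0+\cS W+\rho,\qquad \rho:=\cS(X-PX)-\big(0,0,T^*P(g-g_E)\big).
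\]
By \eqref{hardy}, \eqref{Pest} and \eqref{Sest}, $\|\rho\|\lesssim\delta$. Iterating and comparing with \eqref{defXE}, we obtain
\[
W-X_E=\sum_{l=0}^k\cS^l\rho+\cS^{k+1}W .
\]
Since $\rho=P\rho$, the sum is $\lesssim\delta$. For the last term we use the second bound in \eqref{Sest} $k-j$ times, and then the first bound $j+1$ times:
\[
\|\cS^{k+1}W\|\lesssim\|\cS^{j+1}W\|\lesssim h^{j+1}\|W\|_{j+1}\lesssim\delta .
\]
Together with \eqref{Pest}, this proves $\|X-X_E\|\lesssim\delta$.

For the potential we have
\[
Pp-s=TP\cA(X-X_E),\qquad \partial_t(p-s)=(I-P)\cA X+P\cA(X-X_E).
\]
Thus $\|Pp-s\|\lesssim h\delta$, $|Pp-s|_1\lesssim\delta$ and $\|\partial_t(p-s)\|\lesssim\delta$. Since $|p|_{j+2}\lesssim|X^y|_{j+1}$, we also have $\|p-Pp\|+h|p-Pp|_1\lesssim h\delta$.

For the tangential flux,
\[
f:=(u_y-\sigma_y)/\Phi=(I-P)\cB X+P\cB(X-X_E)
\]
satisfies $\|f\|+h|f|_1\lesssim\delta$. For the normal flux,
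\[
f_1:=\Phi^{-1}\partial_t(u_1-\sigma_1)=g-g_E-\big(\gamma p-P(\gamma X_E^p)\big)-\div_yf
\]
therefore satisfies $h\|f_1\|\lesssim\delta$. Finally,
\[
(u_1-\sigma_1)/\Phi=(I-P)X^r-T^*Pf_1 ,
\]
and the norm of this function is $\lesssim\delta$.

If $\bb=0$ and $\gamma=0$, the first component of a vector does not enter $\cA$, $\cB$, $\cS$ or \eqref{defs}, and it can be deleted throughout.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $0\le j\le k$. Let $(p,u)$ solve \eqref{pb} with $g\in H^j(\Omega)$, either for the given $\bb,\gamma$ or for $\bb=0$, $\gamma=0$. Then
\[
\cE(p,u)\lesssim h^{j+1}\big(\|\nabla p\|_\kappa+\|p\|_\omega+\|g\|_{H^j_\omega}\big).
\]
In the second case $\|p\|_\omega$ can be omitted.
\end{lemma}

\begin{proof}
On $B_E$ let $g_E$ be the Taylor polynomial of $Pg$ in $t$, of degree $j-1$, at $t_-$. Then $Pg-g_E=T^jP\partial_t^jg$. By \eqref{hardy} and \eqref{Pest},
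\begin{equation}\label{load}
\|g-g_E\|\lesssim h_E^j\big(|g|_j+\|\partial_t^jg\|\big).
\end{equation}
Lemmas \ref{lem:trace} and \ref{lem:BH} now bound the two minima in \eqref{defE}. For the third term we compare $u$ with $-\kappa\nabla s+\omega\bb s\in Z_E$. For the fourth we use $\omega^{-1}\div u=g-\gamma p$. We approximate $\gamma p$ by $\gamma s$, and the physical load $g\circ\chi$ by an element of $G_E$ as in \eqref{load}. It remains to sum over the elements, using the bounded overlap of the boxes and Lemma \ref{lem:reg}.
\end{proof}

\subsection{The consistency error}

For $z\in H^1(\Omega)$ and $v\in V_h$, the defect in Green's formula is
\begin{equation}\label{defG}
\cG(z,v):=\langle z,v^\partial\rangle_\Gamma-(\nabla z,v^0)-(z,Dv).
\end{equation}

\begin{lemma}\label{lem:cons}
For every pair $(z,w)$ as in \eqref{defE} and every $v\in V_h$,
\[
|\cG(z,v)|\le\cE(z,w)\,s_h(v,v)^{1/2},\qquad s_h(w_I,w_I)^{1/2}\le2\,\cE(z,w).
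\]
\end{lemma}

\begin{proof}
The contributions of the interior faces cancel. So $\cG(z,v)$ is the sum over $E$ of
\[
\langle z,v^\partial\rangle_{\partial E}-(\nabla z,v^0)_E-(z,Dv)_E .
\]
By \eqref{green} we may replace $z$ with $e=z-s$, for any $s\in S_E$. Subtracting Green's formula for $e$ and any $\sigma\in\Sigma_E$, the expression becomes
\[
\langle e,v^\partial-\sigma\cdot n\rangle_{\partial E}-(\nabla e,v^0-\sigma)_E-(e,Dv-\div\sigma)_E .
\]
Its absolute value is at most $|e|_E\,[v-\sigma]_E$. This proves the first bound.

For the second, let $\sigma_E$ be the minimizers in \eqref{defE}. On a face $F$, the weights $\tau_F/\tau_E$ add up to one, and $\sum_E(\tau_F/\tau_E)\,\sigma_E\cdot n_F$ belongs to $\Lambda_F$. By convexity,
\[
\sum_E\|w\cdot n_F-w_I^\partial\|_{1/\tau_E,F}^2=\|w\cdot n_F-w_I^\partial\|_{1/\tau_F,F}^2
\le\sum_E\|(w-\sigma_E)\cdot n_F\|_{1/\tau_E,F}^2 ,
\]
with sums over the elements adjacent to $F$. Hence $\sum_E[w-w_I]_E^2\le\cE(z,w)^2$. We conclude by \eqref{stab} and the triangle inequality.
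\end{proof}

Let now $(u_h,p_h)$ be any solution of \eqref{vem}, and write
\[
\cE:=\cE(p,u),\qquad e_u:=u_I-u_h,\qquad e_p:=p-p_h,\qquad \eta:=p_I-p_h .
\]
Since $(\nu\Pi u,v^0)=(\nu u,v^0)$ and $\nu u-\beta p=-\nabla p$, we have
\[
a_h(u_I,v)-(p,Dv)-(\beta p,v^0)+\langle p_D,v^\partial\rangle_\Gamma=\cG(p,v)+s_h(u_I,v)=:\ell(v).
\]
By Lemma \ref{lem:cons},
\begin{equation}\label{ell}
|\ell(v)|\le3\,\cE\,s_h(v,v)^{1/2}.
\end{equation}
Subtracting \eqref{vem} gives the error equations
\begin{equation}\label{erreq}
\left\{\begin{aligned}
a_h(e_u,v)-(\eta,Dv)-(\beta e_p,v^0)&=\ell(v)&&\forall v\in V_h,\\
(De_u,q)+(\omega\gamma e_p,q)&=0&&\forall q\in Q_h .
\end{aligned}\right.
\end{equation}
We shall use repeatedly that $e_p-\eta=p-p_I$ and $\|p-p_I\|_\omega\le h\cE$.

\subsection{The dual problem}

\begin{lemma}\label{lem:dual}
Under Assumption WP, $\|\eta\|_\omega\lesssim h\big(\cE+\|e_u\|_h+\|\eta\|_\omega\big)$.
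\end{lemma}

\begin{proof}
Let $z$ solve \eqref{adj}, and set $w:=-\kappa\nabla z$ and $r:=\bb\cdot\nabla z-\gamma z$. Then $\|r\|_\omega\lesssim\|\eta\|_\omega$. The pair $(z,w)$ solves the pure diffusion problem with load $\eta+r$. By Lemma \ref{lem:approx} with $j=0$,
\begin{equation}\label{Edual}
\cE(z,w)\lesssim h\,\|\eta\|_\omega .
\end{equation}
Taking $v=w_I$ in \eqref{erreq} gives
\[
(\omega\eta,\eta+r)=(\eta,Dw_I)=a_h(e_u,w_I)-(\beta e_p,\Pi w)-\ell(w_I).
\]
By \eqref{defG} and the second equation of \eqref{erreq},
\[
a_h(e_u,w_I)=-(\nabla z,e_u^0)+s_h(e_u,w_I)=\cG(z,e_u)-(\omega\gamma e_p,z_I)+s_h(e_u,w_I).
\]
Moreover $\beta\cdot w=-\omega\,\bb\cdot\nabla z$, so that
\[
-(\beta e_p,\Pi w)=(\omega e_p,\bb\cdot\nabla z)+(\beta e_p,w-\Pi w).
\]
Combining the three identities, we get
\[
\begin{aligned}
\|\eta\|_\omega^2={}&\cG(z,e_u)+s_h(e_u,w_I)-\ell(w_I)+(\beta e_p,w-\Pi w)\\
&+(\omega\gamma e_p,z-z_I)+(\omega(p-p_I),r).
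\end{aligned}
\]
By Lemma \ref{lem:cons} and \eqref{ell}, the first five terms are $\lesssim(\|e_u\|_h+\cE+\|e_p\|_\omega)\,\cE(z,w)$. The last one is $\lesssim h\cE\|\eta\|_\omega$. The lemma follows from \eqref{Edual}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We take $v=e_u$ and $q=\eta$ in \eqref{erreq} and add:
\begin{equation}\label{energy}
\|e_u\|_h^2+(\omega\gamma\eta,\eta)=\ell(e_u)+(\beta e_p,e_u^0)-(\omega\gamma(p-p_I),\eta).
\end{equation}

In case (i), \eqref{ell} and Young's inequality give $\|e_u\|_h\lesssim\cE$. For $\gamma=0$ they give $\|e_u\|_h\le3\cE$.

In case (ii), \eqref{energy} gives $\|e_u\|_h\lesssim\cE+\|\eta\|_\omega$. We insert this in Lemma \ref{lem:dual}. For $h\le h_0$ the term $h\|\eta\|_\omega$ can be absorbed on the left, and we obtain
\[
\|\eta\|_\omega\lesssim h\,\cE,\qquad \|e_u\|_h\lesssim\cE .
\]

In both cases $\|u-u_h^0\|_\nu\le\|u-\Pi u\|_\nu+\|e_u\|_h\lesssim\cE$, and in case (ii) $\|e_p\|_\omega\lesssim h\cE$. Since $\|\nabla p\|_\kappa\lesssim\|u\|_\nu+\|\bb\,p\|_\omega$, Lemma \ref{lem:approx} with $j=k$ yields \eqref{est-u} and \eqref{est-p}.

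It remains to prove solvability. The system \eqref{vem} is square, so it is enough to consider zero data, for which $\cE=0$. In case (ii) the bounds above give $u_h=0$ and $p_h=0$. In case (i) they give $u_h=0$, and then $(p_h,Dv)=0$ for all $v\in V_h$. Take $v=w_I$, where $w=-\kappa\nabla z$ and $z\in H^1_0(\Omega)$ solves $\div w=\omega p_h$. Then $Dv=\omega p_h$, and so $p_h=0$. \qed

\begin{remark}\label{rem:load}
Lemma \ref{lem:BH} holds for any finite dimensional load space $G_E\subset L^2(B_E)$ whose elements satisfy $Pg_E=g_E$. Derivatives of $g$ across the layers were used only in \eqref{load}. A load that jumps at an interface, for example, is treated by adding to $G_E$ its product with the characteristic function of one side.
\end{remark}

\section{Superconvergence results}\label{sec:super}

Estimate \eqref{est-p} already gains one order over the flux. We now show that the order doubles for the total current. Let $\bb=0$, $\gamma=0$ and $g=0$, and define
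\[
\cC:=-\langle p_D,u\cdot n\rangle_\Gamma=\|u\|_\nu^2,\qquad \cC_h:=-\langle p_D,u_h^\partial\rangle_\Gamma .
\]
When $p_D$ takes the values $0$ and $1$, the number $\cC$ is the conductance, or capacity, between the two electrodes. It can be arbitrarily small or large.

\begin{theorem}\label{thm:cond}
Under Assumptions S and M, with $C$ as in Theorem \ref{main}(i),
\[
|\cC_h-\cC|\le C\,h^{2k+2}\,\cC .
\]
\end{theorem}

\begin{proof}
We have $Du_h=Du_I=0$. Since $\tau_F\in\Lambda_F$, the interpolant $u_I$ has the exact total flux through each face. Taking $v=u_h$ and $v=u_I$ in \eqref{vem} therefore gives $a_h(u_h,u_h)=\cC_h$ and $a_h(u_h,u_I)=\cC$. Also
\[
a_h(u_I,u_I)=\cC-\|u-\Pi u\|_\nu^2+s_h(u_I,u_I).
\]
Expanding $\|u_I-u_h\|_h^2$, we find
\[
\cC_h-\cC=\|e_u\|_h^2+\|u-\Pi u\|_\nu^2-s_h(u_I,u_I).
\]
Hence $|\cC_h-\cC|\le10\,\cE^2$, and Lemma \ref{lem:approx} gives $\cE^2\lesssim h^{2k+2}\cC$.
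\end{proof}

We apply these results to the drift-diffusion equation
\[
-\div\big(\nabla c+\eps^{-1}c\,\nabla V\big)=f .
\]
With $\omega=e^{-V/\eps}$, $c=\omega p$ and $f=\omega g$, this is \eqref{pb} with $K=I$, $\bb=0$ and $\gamma=0$. Let $V$ be smooth on $\overline\Omega$ and constant on each component of $\Gamma$. Suppose that its critical points are nondegenerate and do not lie on $\Gamma$. Let $r_\eps(x)$ be $\sqrt\eps$ plus the distance from $x$ to the critical set, and set $r_\eps=1$ if this set is empty.

\begin{corollary}\label{cor:FP}
For each $\eps\le\eps_0(V,\Omega)$ there are charts with monotone profiles that have the following property. On every mesh that satisfies Assumption M and $h_E\le\bar h\,r_\eps$ on each $E$, where $\bar h\le1$,
\[
\|u-u_h^0\|_\nu\le C\,\bar h^{k+1}\big(\|u\|_\nu+\|g\|_{H^k_\omega}\big).
\]
If $g=0$, then also $|\cC_h-\cC|\le C\,\bar h^{2k+2}\,\cC$. The constant $C$ does not depend on $\eps$.
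\end{corollary}

\begin{proof}
Around a point $x_0$ we construct a chart whose size is a small fixed multiple of $r:=r_\eps(x_0)$.

Suppose first that $x_0$ is at distance at least $\sqrt\eps$ from the critical set. Then $|\nabla V(x_0)|\gtrsim r$. We take $t=(V(x)-V(x_0))/|\nabla V(x_0)|$, and for $y$ the components of $x-x_0$ orthogonal to $\nabla V(x_0)$. Then $\mu=1$, and $\Phi$ is an exponential. Near $\Gamma$ we take $x_0\in\Gamma$, so that one end of the box lies on $\Gamma$.

Otherwise we take Cartesian coordinates, $\Phi=e^{-V(x_0)/\eps}$ and $\mu=e^{-(V-V(x_0))/\eps}$. In this chart $|\nabla V|\lesssim\sqrt\eps$.

In both cases, after a dilation by $1/r$, the chart satisfies Assumption S with bounds independent of $x_0$ and $\eps$. Since $r_\eps$ is Lipschitz, we can select charts whose cores cover $\Omega$ and whose images have bounded overlap.

The dilation multiplies the local terms of $\cE$ and the local energy norm by the same factor. It replaces $h_E$ with $h_E/r\lesssim\bar h$, and $g$ with $r^2g$. We apply the proof of Lemma \ref{lem:approx} in each dilated chart and sum, obtaining
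\[
\cE\lesssim\bar h^{k+1}\big(\|u\|_\nu+\|g\|_{H^k_\omega}\big).
\]
The bounds $\|u-u_h^0\|_\nu\le4\cE$ and $|\cC_h-\cC|\le10\,\cE^2$ proved above have absolute constants, and the corollary follows.
\end{proof}

If the elements have volume comparable to $(\bar h\,r_\eps)^d$, their number is $O(\bar h^{-d}\log(1/\eps))$. Without critical points it is $O(\bar h^{-d})$. The mesh P\'eclet number is unbounded. Thus the exponentially small current between two potential wells is computed with a {\it relative} error of arbitrary order, uniformly in $\eps$.

\section{Optimality for arbitrary profiles}\label{sec:opt}

A profile that alternates many conducting layers with nearly insulating ones behaves like many separate media. Such a problem needs more unknowns. We show that Assumption M can be met for every profile, and that it asks for the right number of unknowns.

Let $\Omega=(0,1)\times\mathbb T^{d-1}$, $\omega=\Phi(t)$, $\bb=0$, $\gamma=0$ and $p_D=0$, with $K$ as in Assumption S. Let $1/h\ge3$ be an integer.

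For an interval $J$, let $A^+(J)$ be the maximum of $R(t)M(t)$ over $J$, and let $A^-(J)$ be the same quantity with the direction of $t$ reversed. The function $A:=\min(A^+,A^-)$ is continuous and increasing in $J$. Starting from $t_0=0$, let $t_i\le1$ be the largest number with $A((t_{i-1},t_i))\le h^2$. The process reaches $t_n=1$ after finitely many steps. Partitions of this kind are classical in the study of Hardy operators \cite{EEH}.

The intervals $J_i=(t_{i-1},t_i)$ with $i<n$ have $A(J_i)=h^2$, so they are admissible with $\theta=1$. If $n\ge2$, we extend $J_n$ to the left until $A=h^2$, and use the extension for the corresponding boxes. If $n=1$, then $J_1$ is admissible by Cauchy--Schwarz. The products of the $J_i$ with the cubes of side $h$ thus form a mesh that satisfies Assumption M with $\theta=1$ and $m=2$. It has
\[
N:=n\,h^{1-d}
\]
elements. In a general chart, the same procedure tells where to cut an element whose interval is not admissible.

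Let $L$ be the self-adjoint operator $Lq=-\omega^{-1}\div(\kappa\nabla q)$ with Dirichlet conditions. We measure the load in the natural scale
\[
\|g\|_{(j)}:=\|(1+L)^{j/2}g\|_\omega .
\]
To match this scale we enlarge the load spaces, as Remark \ref{rem:load} allows. On each box let $G^0=G^1=\Pp_{k+1}(Y_E)$. For $2\le j\le k$, let $G^j$ be the space of potentials \eqref{defs} generated with the load space $G^{j-2}$. We replace $G_E$ with $G_E+G^k$. The local dimensions still depend only on $k$ and $d$.

\begin{theorem}\label{thm:opt}
There are constants $C,c>0$, independent of $\Phi$ and $h$, with the following properties.
\begin{itemize}
\item[(i)] The method has at most $CN$ unknowns, and for every $g$ in the domain of $L^{k/2}$
\[
\|u-u_h^0\|_\nu\le C\,h^{k+1}\big(\|u\|_\nu+\|g\|_{(k)}\big).
\]
\item[(ii)] Let $n\ge3$. For every linear space $\mathcal Y\subset L^2(\Omega)^d$ of dimension less than $N/4$, there is $g\ne0$ in the domain of $L^{k/2}$ such that
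\[
\inf_{v\in\mathcal Y}\|u-v\|_\nu\ge c\,h^{k+1}\big(\|u\|_\nu+\|g\|_{(k)}\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) We claim that, for $0\le j\le k$ and $g$ in the domain of $L^{j/2}$,
\begin{equation}\label{claim}
\|g\|_{j,\Omega}\lesssim\|g\|_{(j)},\qquad
\sum_E\ \min_{g_E\in G^j}\|g-g_E\|_{\Phi,B_E}^2\lesssim h^{2j}\|g\|_{(j)}^2 ,
\end{equation}
where the first norm is the tangential one. For $j=0$ this is trivial. For $j=1$ it follows from \eqref{load}, because the domain of $L^{1/2}$ is $H^1_0(\Omega)$. For $j\ge2$, the function $g$ solves \eqref{pb} with the load $Lg$, which satisfies \eqref{claim} with index $j-2$. Lemmas \ref{lem:reg} and \ref{lem:BH}, with index $j-2$, then give both bounds.

Using \eqref{claim} with $j=k$ in place of \eqref{load}, the proof of Lemma \ref{lem:approx} gives $\cE\lesssim h^{k+1}(\|u\|_\nu+\|g\|_{(k)})$. We conclude by $\|u-u_h^0\|_\nu\le4\cE$.

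(ii) Consider a pair $J_{2i-1},J_{2i}$ with $2i<n$. Since $A^+(J_{2i-1})\ge h^2$, the first interval splits into a left part with $\int\Phi^{-1}=R_1$ and a right part with $\int\Phi=M_1$, where $R_1M_1\ge h^2$. Since $A^-(J_{2i})\ge h^2$, the second splits into a left part with $\int\Phi=M_2$ and a right part with $\int\Phi^{-1}=R_2$, where $R_2M_2\ge h^2$.

Let $\psi$ be equal to $1$ on the two middle parts and to $0$ outside the pair. On the two outer parts, let $\psi$ be continuous with $\Phi\psi'$ constant. Then
\[
\int\Phi\,|\psi'|^2=\frac1{R_1}+\frac1{R_2}\le\frac{M_1+M_2}{h^2}\le h^{-2}\int\Phi\,\psi^2 .
\]
We multiply $\psi$ by a scaled bump function on each cube of side $h$. This produces $N_*=\lfloor(n-1)/2\rfloor h^{1-d}\ge N/4$ functions with disjoint supports and Rayleigh quotients $\lesssim h^{-2}$. Hence the first $N_*$ eigenvalues of $L$ are $\lesssim h^{-2}$.

As $p$ ranges over the span of the corresponding eigenfunctions, the fluxes $u=-\kappa\nabla p$ fill a space of dimension $N_*$. This space contains some $u\ne0$ that is orthogonal to $\mathcal Y$ for the weight $\nu$. Its distance from $\mathcal Y$ is $\|u\|_\nu$. The eigenfunction expansion of its load $g=Lp$ gives $\|g\|_{(k)}\lesssim h^{-k-1}\|u\|_\nu$, which completes the proof.
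\end{proof}

Thus, whenever $n\ge3$, no linear space with fewer than a fixed fraction of the unknowns is more accurate on this class of loads, up to a constant independent of the profile. This holds even for spaces of globally supported functions computed from the exact operator.

\end{document}
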